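\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\newcommand{\mv}[2]{#1{\rightarrow}#2}
\DeclareMathOperator{\depth}{depth}

\title{\textbf{Optimal monotone untangling of plane curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:} We prove that a closed plane curve with $n$ crossings can be made simple by at most $3n^{3/2}+3n$ homotopy moves, none of which increases the number of crossings. The exponent is optimal. It was previously reached only with the help of moves that create crossings, the monotone bound being quadratic. A bound of the same order is given for all tangles in a disc, whatever their number of strands. Both results rest on a rewriting strategy whose length is at most the sum of the depths of the crossings plus their number.
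\end{quote}

\section*{Outline}

Section~\ref{curves} recalls the three homotopy moves and what is known about the number of them needed to simplify a curve. It ends with the main result, theorem~\ref{main}, which determines the order of this number when crossings may not be created.

Section~\ref{tangles} extends the problem to tangles and states two more bounds, whose proofs are postponed. Section~\ref{heat} introduces the tools: a standard drawing for each matching of boundary points, and a weight called heat. Its central result says that, when two neighbouring ends of a standard tangle are connected, the standard drawing can be restored by moves that all lower the heat. In section~\ref{tree}, an arbitrary tangle is assembled by such connections, and this gives the bound in terms of depth.

The last two sections remove the dependence on depth. Section~\ref{app1} cuts a curve along well-chosen level lines and proves the main theorem. Section~\ref{app2} adds a separator argument to treat all tangles, and draws consequences for tangles of small width and for words in the symmetric groups.

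\section{Plane curves and homotopy moves}\label{curves}

All curves are piecewise linear and \emph{generic}: they have finitely many multiple points, each of which is a transverse double point, called a \emph{crossing}. They are considered up to isotopy. The \emph{faces} of a curve are the connected components of its complement. There are three local transformations, each taking place in a small neighbourhood of a face that is a disc with distinct corners:
\begin{enumerate}
\item[-] The move $\mv10$ removes a loop that bounds a face.
\item[-] The move $\mv20$ pulls apart the two sides of a face with two corners.
\item[-] The move $\mv33$, or \emph{flip}, pushes one side of a triangular face over the opposite corner.
\end{enumerate}
These transformations and their inverses are the \emph{homotopy moves}; they are the shadows of the Reidemeister moves. A sequence of moves is \emph{monotone} if it uses neither $\mv01$ nor $\mv02$.

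The argument of [Steinitz 1922] simplifies any closed plane curve with $n$ crossings by a monotone sequence of $O(n^2)$ moves: a minimal bigon is emptied by $O(n)$ flips, then removed. When all moves are allowed, the worst case is known up to a constant factor:

\begin{thm}[{[Chang Erickson 2017]}]\label{CE}
Every closed plane curve with $n$ crossings can be made simple by $O(n^{3/2})$ homotopy moves. There is a constant $c>0$ such that, for infinitely many $n$, some curve with $n$ crossings requires at least $cn^{3/2}$ homotopy moves.
\end{thm}

The algorithm behind this upper bound uses $\mv02$ moves, and it leaves open the question whether they can be avoided. Monotone simplification has been studied on all surfaces, see [Hass Scott 1994], [Chang 2018] and [Chang de Mesmay 2022]. In the plane, however, the best bound we know of in the literature is still the quadratic one. We close this gap:

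\begin{thm}\label{main}
Every closed plane curve with $n$ crossings can be made simple by a monotone sequence of at most $3n^{3/2}+3n$ homotopy moves.
\end{thm}

By the lower bound of theorem~\ref{CE}, the worst case for monotone simplification is therefore $\Theta(n^{3/2})$. The proof of theorem~\ref{main} does not use theorem~\ref{CE}.

\section{Tangles and their reductions}\label{tangles}

A \emph{tangle} $T$ in a closed disc $D$ is a finite generic family of closed curves in the interior of $D$ and of paths, called \emph{strands}, that meet $\partial D$ exactly at their ends. All ends are distinct. Its faces are the components of $D\setminus T$, and moves are applied only to faces that do not touch $\partial D$.

Since there may be several closed curves, one more operation is needed: an \emph{erasure} deletes a closed curve that has no crossing and bounds a disc containing nothing else.

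\begin{defn}
A \emph{reduction} is a finite sequence of erasures and of moves $\mv10$, $\mv20$ and $\mv33$. Its \emph{length} is its number of moves, erasures not being counted. A tangle is \emph{tight} if it has no closed curve, its strands are simple and any two of them cross at most once.
\end{defn}

A reduction to a tight tangle contains one erasure for each closed curve. In particular, let us see a single closed curve as a tangle in a large disc. A reduction to a tight tangle is then a monotone sequence that makes it simple, followed by one erasure.

Auxiliary paths and boundaries of subdiscs are always taken transverse to the tangle and away from its crossings. The \emph{cost} of a path is its number of intersections with the tangle. If $U$ is a subdisc of $D$, then $T\cap U$ is a tangle, and each of its reductions is also a reduction of $T$.

\begin{defn}
A tangle is \emph{pointed} if a point of $\partial D$, other than the ends of the strands, has been chosen as \emph{base}. The \emph{depth} of a face is then the least cost of a path from the base to this face. The depth of a crossing is the least depth of the faces around it.
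\end{defn}

Here are the two results about tangles. They are proved in sections~\ref{tree} and~\ref{app2}.

\begin{thm}\label{thmdepth}
Every pointed tangle reduces to a tight one in at most $\sum_v(1+\depth v)$ moves, where $v$ ranges over its crossings.
\end{thm}

\begin{thm}\label{thmtangle}
Every tangle with $n$ crossings reduces to a tight one in at most $80\,n^{3/2}$ moves.
\end{thm}

\begin{rem}
Sums of depths were used as a potential in [Feo Provan 1993], for electrical reductions of plane graphs with two terminals. In [Chang Erickson 2017], curves are simplified, and tangles tightened, within bounds comparable to that of theorem~\ref{thmdepth}, but with $\mv02$ moves. The point of theorem~\ref{thmdepth} is that it is monotone and holds for any number of strands.
\end{rem}

We end this section with a classical property of tight tangles.

\begin{lem}\label{geodesic}
If $T$ is tight, any two points of $D\setminus T$ are connected by a path that meets each strand at most once.
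\end{lem}

\begin{proof}
Take a path of least cost and suppose that it meets some strand twice. Choose a minimal subpath $\sigma$ with both ends on the same strand $a$, and let $\alpha$ be the segment of $a$ between these ends. The loop formed by $\sigma$ and $\alpha$ meets every other strand an even number of times. A strand that crosses $\alpha$ does so once, so it also crosses $\sigma$.

The subpath $\sigma$ stays on one side of $a$. Replace it with a path that follows $\alpha$ on the other side. This lowers the cost by at least two, a contradiction.
\end{proof}

\section{Standard tangles and heat}\label{heat}

Let us first describe the strategy informally. A small disc grows inside $D$ and absorbs the tangle one arc at a time. The part already absorbed is kept tight, in a prescribed drawing. Each new arc connects two of its strands, and the resulting strand has to be moved to its prescribed place. A single such repair can be long. To bound their total length, we charge each crossing for the strands of the absorbed part that separate it from the base. Connecting two strands cannot raise this charge, and the drawing is chosen so that every move of the repair lowers it.

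We call the total charge \emph{heat}, as in [Guiraud 2006], where termination of diagram rewriting, and of the Yang--Baxter rule in particular, is proved by summing context-dependent contributions of the vertices.

\subsection{Heat and joins}

Let $T$ be a pointed tangle without closed curves. For a strand $a$ and a point $x$ not on $a$, let $\iota_a(x)\in\{0,1\}$ be the parity of the number of intersections of $a$ with a path from the base to $x$. It does not depend on the path, even if $a$ is not simple.

\begin{defn}
The \emph{heat} of $T$ is the natural number
$$
H(T)=\sum_{v}\Big(1+\sum_{a\not\ni v}\iota_a(v)\Big),
$$
where $v$ ranges over the crossings and $a$ over the strands that do not pass through $v$.
\end{defn}

Number the ends of the strands $1,\dots,2k$ along $\partial D$, starting from the base. For $1\leq i<2k$, the \emph{join} of the ends $i$ and $i+1$ is the following operation. A collar is added around $D$. In this collar, the ends $i$ and $i+1$ are connected by a short arc, while the other ends and the base are carried straight to the new boundary.

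\begin{lem}\label{variations}
The heat behaves as follows:
\begin{enumerate}
\item A move $\mv10$ or $\mv20$ lowers it by at least one.
\item A flip involving three distinct strands changes exactly three terms: for each corner $v$ of the triangle, if $a$ is the opposite strand, then $\iota_a(v)$ becomes $1-\iota_a(v)$.
\item A join between two distinct strands does not raise it.
\end{enumerate}
\end{lem}

\begin{proof}
A move takes place in a small disc. It changes no function $\iota_a$ outside this disc, and $\iota_a$ is constant on the disc for every strand $a$ that avoids it. This gives points 1 and 2.

For point 3, let $r$ be the strand obtained from $p$ and $q$. If a crossing $v$ lies on neither of them, then $\iota_r(v)\equiv\iota_p(v)+\iota_q(v)$ modulo $2$, so that $\iota_r(v)\leq\iota_p(v)+\iota_q(v)$. Otherwise $v$ lies on $r$, and there is no term $\iota_r(v)$. The other terms are unchanged.
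\end{proof}

\subsection{Hooks}

As a model for the disc, take the triangle $0\leq x\leq y\leq 2k+1$. The base is its corner $(0,2k+1)$ and the end number $i$ is the point $(i,i)$. For two ends $a_1<a_2$, the \emph{hook} $a$ is the polygonal path
$$
(a_1,a_1)\;\text{---}\;(a_1,a_2)\;\text{---}\;(a_2,a_2).
$$
It has a vertical side, starting at its \emph{left end} $a_1$, and a horizontal side, finishing at its \emph{right end} $a_2$. For a point $(x,y)$ not on $a$, one has
\begin{equation}\label{inside}
\iota_a(x,y)=1\quad\Longleftrightarrow\quad x>a_1\ \text{ and }\ y<a_2.
\end{equation}
Two hooks $a$ and $b$ with distinct ends and $a_1<b_1$ meet only if $b_1<a_2<b_2$, and then only at $(b_1,a_2)$. Hence every matching of the ends, drawn with hooks, is a tight tangle.

\begin{defn}
A pointed tangle is \emph{standard} if some homeomorphism preserving the base carries it onto a tangle made of hooks.
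\end{defn}

These drawings play for matchings the role of the usual staircase normal forms for permutations, found for instance in [Lafont 2003]. Only the order of the ends matters, so that deleting a hook leaves a standard tangle. The reflection $(x,y)\mapsto(2k+1-y,2k+1-x)$ fixes the base and sends hooks to hooks, exchanging left and right ends.

\begin{prop}\label{join}
Let $T$ be a standard tangle with $n$ crossings. Any join of $T$ reduces to a standard tangle $T'$, by a reduction whose length is at most $H(T)-H(T')$ and also at most $n$.
\end{prop}

\begin{proof}
Let $i$ and $i+1$ be the joined ends. If they belong to the same hook, this hook meets no other one and encloses nothing. It becomes a closed curve, which is erased. No move is needed and the heat is unchanged.

Otherwise, two hooks $p$ and $q$ become one strand $r$. Thanks to the reflection, we can assume that we are in one of two cases:
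\begin{enumerate}
\item[(A)] $\{p_2,q_1\}=\{i,i+1\}$. Then $r$ must become the hook with ends $p_1$ and $q_2$.
\item[(B)] $\{p_2,q_2\}=\{i,i+1\}$ and $p_1<q_1$. Then $r$ must become the hook with ends $p_1$ and $q_1$.
\end{enumerate}
Only $r$ is going to move. For a real height $t$, define the path $r_t$ as follows:
\begin{align*}
\text{(A)}\quad&(p_1,p_1)\;\text{---}\;(p_1,t)\;\text{---}\;(q_1,t)\;\text{---}\;(q_1,q_2)\;\text{---}\;(q_2,q_2),&&p_2\leq t\leq q_2,\\
\text{(B)}\quad&(p_1,p_1)\;\text{---}\;(p_1,t)\;\text{---}\;(q_1,t)\;\text{---}\;(q_1,q_1),&&q_1\leq t\leq p_2.
\end{align*}
The segment from $(p_1,t)$ to $(q_1,t)$ is called the \emph{bar}. The required hook is $r_{q_2}$ in case (A) and $r_{q_1}$ in case (B). The figure shows $r_t$ in bold, with two other hooks $c$ and $e$.

\begin{center}
\begin{tikzpicture}[scale=0.42]
\begin{scope}
\draw[gray] (0,0)--(10,10)--(0,10)--cycle;
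\fill (0,10) circle (0.17);
\draw (2,2)--(2,7)--(7,7);
\draw (3,3)--(3,9)--(9,9);
\draw[line width=1.5pt] (1,1)--(1,6.3)--(5,6.3)--(5,8)--(8,8);
\draw[->] (4,5)--(4,6);
\node[below right] at (1,1) {$p_1$};
\node[below right] at (5,5) {$q_1$};
\node[below right] at (8,8) {$q_2$};
\node[below right] at (2,2) {$c$};
\node[below right] at (3,3) {$e$};
\node at (8,2) {(A)};
\end{scope}
\begin{scope}[xshift=14cm]
\draw[gray] (0,0)--(10,10)--(0,10)--cycle;
\fill (0,10) circle (0.17);
\draw (2,2)--(2,6)--(6,6);
\draw (3,3)--(3,9)--(9,9);
\draw[line width=1.5pt] (1,1)--(1,6.7)--(5,6.7)--(5,5);
\draw[->] (4,8)--(4,7);
\node[below right] at (1,1) {$p_1$};
\node[below right] at (5,5) {$q_1$};
\node[below right] at (2,2) {$c$};
\node[below right] at (3,3) {$e$};
\node at (8,2) {(B)};
\end{scope}
\end{tikzpicture}
\end{center}

\emph{First step: from $r$ to $r_{p_2}$.} In case (A) with $p_2=i$, the strand is already $r_{p_2}$, the connecting arc being drawn through the point $(i+1,i)$ of the collar. In case (A) with $q_1=i$, it has an empty loop at $(i,i+1)$, and one move $\mv10$ gives $r_{p_2}$.

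In case (B), consider the strip lying to the right of $x=q_1$, between the horizontal sides of $p$ and $q$, and closed by the connecting arc. These two sides have consecutive heights. Hence the other hooks meet the strip only along vertical sides, which go straight through it. We pull the tip of the strip back across them, from right to left, by moves $\mv20$. If $p_2>q_2$, an isotopy now gives $r_{p_2}$. If $p_2<q_2$, an empty loop remains at $(q_1,p_2)$, and one move $\mv10$ gives $r_{p_2}$.

\smallskip
\emph{Second step: sliding the bar.} We raise the bar to height $q_2$ in case (A), and lower it to height $q_1$ in case (B). Every vertical side of another hook with abscissa in $(p_1,q_1)$ starts below all positions of the bar. So the sliding is an isotopy, except when $t$ passes the height $c_2$ of another hook $c$ with $c_1<q_1$.

For such a hook one has $c_2>q_1$ and, just before the passage, $r_t$ crosses $c$ at $(q_1,c_2)$. Put $x_0=\max(p_1,c_1)$. Between the abscissae $x_0$ and $q_1$, the bar and the horizontal side of $c$ run next to each other. They are crossed there by the same hooks, namely the hooks $e$ such that $x_0<e_1<q_1$ and $e_2>c_2$. Take these hooks from right to left. Each one in turn forms a triangular face with $r$ and $c$, and we flip it by pushing $r$ over the crossing of $c$ and $e$. This carries the crossing of $r$ and $c$ to the left of $e$.

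Let us compute the three terms that such a flip changes. The first two are given by~\eqref{inside}. For the third, note that $r$ passes exactly once over each abscissa of $(p_1,q_1)$, so that $\iota_r$ equals $1$ below it and $0$ above it.
$$
\begin{array}{c|ccc}
 & \iota_e(r\cap c) & \iota_c(r\cap e) & \iota_r(c\cap e)\\ \hline
\text{(A)} & 1\mapsto0 & 1\mapsto0 & 0\mapsto1\\
\text{(B)} & 1\mapsto0 & 0\mapsto1 & 1\mapsto0
\end{array}
$$
In both cases, the flip lowers the heat by exactly one.

After these flips, the crossing of $r$ and $c$ is next to the abscissa $x_0$. There are two possibilities:
\begin{enumerate}
\item[-] In case (A) with $c_1>p_1$, and in case (B) with $c_1<p_1$, the strands $r$ and $c$ have a second crossing, at abscissa $x_0$. The two crossings are the corners of an empty bigon, which we remove.
\item[-] In case (A) with $c_1<p_1$, and in case (B) with $c_1>p_1$, they cross only once. An isotopy takes the crossing to the vertical side of $r$ or of $c$, respectively, at abscissa $x_0$.
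\end{enumerate}
The rest of the bar follows by isotopy. The strand is again some $r_t$, with $t$ now on the other side of $c_2$. When the bar reaches its final height, the tangle is standard.

\smallskip
\emph{Counting the moves.} By lemma~\ref{variations} and the table, the join does not raise the heat and every move lowers it. This gives the first bound. Each flip pushes $r$ over a crossing of two other hooks, and no such crossing is used twice. Each other move removes at least one crossing of $r$, and no move creates one. This gives the second bound.
\end{proof}

\section{From joins to arbitrary tangles}\label{tree}

Suppose that $T$ is obtained from a standard tangle $T_0$ by a sequence of joins. We can apply proposition~\ref{join} after each of them, since a reduction inside a subdisc leaves its outside untouched. In this way $T$ reduces to a standard tangle $T'$ in at most $H(T_0)-H(T')$ moves. It remains to find a suitable $T_0$. The next statement contains theorem~\ref{thmdepth}.

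\begin{prop}\label{depth}
Every pointed tangle $T$ reduces to a standard tangle $T'$ in at most
$$
\sum_v(1+\depth v)-H(T')
$$
moves, the sum being taken over the crossings of $T$.
\end{prop}

\begin{proof}
Consider a breadth-first spanning tree of the adjacency graph of the faces, rooted at the face that contains the base. Embed it in $D$, with one vertex inside each face and with each edge meeting $T$ once. Add an edge from the root to the base. For each crossing $v$, choose a face of least depth around $v$ and add, inside this face, an edge from its vertex to $v$. The result is an embedded tree in which all crossings are leaves. Let $U$ be a thin neighbourhood of this tree. It is a disc, which meets $\partial D$ in a small arc around the base.

The tangle $T_0=T\cap U$ consists of one short strand for each edge of the spanning tree and of one small cross for each crossing. These pieces are pairwise disjoint, and the four ends of a cross are consecutive. Such a tangle is determined by the matching of its ends, and the hooks for this matching form a tangle of the same kind. Hence $T_0$ is standard. Following the tree from the base to a crossing $v$, one meets exactly $\depth v$ short strands, once each, and nothing else. Thus
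$$
H(T_0)=\sum_v(1+\depth v).
$$

The closure of $D\setminus U$ is a disc in which $T$ has no crossing. Every component of $T$ in this disc is an arc with at least one end on $\partial U$. Indeed, any other component would be a whole strand or closed curve without crossings; it would separate $D$, and the spanning tree would have met it.

If some arc has both ends on $\partial U$, it cuts off a region along a segment of $\partial U$ that avoids the base. Take such an arc with minimal region. Its ends are consecutive, and adding a neighbourhood of this region to $U$ is a join. Repeat this as long as possible. All remaining arcs then go from $\partial U$ to $\partial D$, so that $U$ can be enlarged to $D$ without changing the tangle. Therefore $T$ is obtained from $T_0$ by joins.
\end{proof}

For a tight tangle, the term $H(T')$ cancels most of the sum, however deep the crossings are:

\begin{cor}\label{rebase}
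For any choice of base, a tight tangle with $n$ crossings reduces to a standard one in at most $\sqrt2\,n^{3/2}$ moves.
\end{cor}

\begin{proof}
By lemma~\ref{geodesic}, the depth of a face is the number of strands separating it from the base. One of the four faces around a crossing $v$ is separated from the base by neither of the strands through $v$. Hence $\sum_v(1+\depth v)=H(T)$, and proposition~\ref{depth} gives a reduction of length at most $H(T)-H(T')$.

Only flips can be applied to a tight tangle. They preserve tightness, as well as the graph whose vertices are the strands and whose $n$ edges are the crossings. Group the terms $\iota_a(v)$ of the heat according to the set formed by $a$ and the two strands through $v$. Each group has a sum between $0$ and $3$. By lemma~\ref{variations}, a flip changes only the group of its own three strands, which form a triangle of the graph. So $H(T)-H(T')\leq3\tau$, where $\tau$ is the number of triangles.

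Finally, if $\lambda$ ranges over the eigenvalues of the adjacency matrix of the graph, one has $6\tau=\sum\lambda^3\leq(\sum\lambda^2)^{3/2}=(2n)^{3/2}$.
\end{proof}

\section{Application 1: closed curves}\label{app1}

A curve with $n$ crossings may have depth of order $n$, and theorem~\ref{thmdepth} then gives only a quadratic bound. We therefore apply it inside nested discs, each with its own base. Discs bounded by level lines are also used in [Chang Erickson 2017]. Here all of them are chosen at the start, by the shifting argument of [Baker 1994].

\begin{prop}\label{flatten}
Every tangle $T$ with $n\geq1$ crossings has a reduction of length at most $3n^{3/2}+3n$ after which each face is connected to $\partial D$ by a path of cost at most $2\sqrt n+1$. If $T$ has no strand, the reduction can be chosen to end with the empty tangle.
\end{prop}

\begin{proof}
\emph{Choice of the discs.} Colour the faces in black and white, so that adjacent faces have different colours and some face touching $\partial D$ is white. The \emph{level} of a face is the least cost of a path from it to a white face touching $\partial D$. The levels of adjacent faces differ by exactly one, and faces touching $\partial D$ have level at most one. The level of a crossing is the least level around it. Levels always refer to the initial tangle.

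Put $m=\lceil\sqrt n\,\rceil$. Choose $\rho$ in $\{0,\dots,m-1\}$ such that the number $S$ of crossings whose level is congruent to $\rho$ modulo $m$ satisfies $S\leq n/m\leq\sqrt n$. For each $j$ in $\rho+2+m\mathbb N$, let $K_j$ be the union of the closures of the faces of level at least $j$. It does not meet $\partial D$. Let $N_j$ be a thin regular neighbourhood of $K_j$, with $N_{j+m}$ contained in the interior of $N_j$.

From any point outside $N_j$, one can reach $\partial D$ without entering $N_j$, by going through faces of decreasing levels. Hence the components of $N_j$ are discs. We call \emph{selected} the discs so obtained, for all values of $j$. The \emph{children} of a component of $N_j$ are the components of $N_{j+m}$ that it contains.

The boundary of $N_j$ meets $T$ only next to a crossing of $K_j$ from which some branch of $T$ leaves $K_j$. Both sides of that branch have level less than $j$. So the levels around the crossing are $j$, $j-1$, $j-2$ and $j-1$, and exactly two branches leave $K_j$ there. Thus $T\cap N_j$ has no more strands than there are crossings of level $j-2$. Altogether, the selected discs have at most $S$ strands.

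\smallskip
\emph{The reduction.} We treat the selected discs one by one, children first. In each of them we choose any base and apply theorem~\ref{thmdepth}.

Let $U$ be a component of $N_j$, with $s$ strands. When its turn comes, the tangle is tight in each child of $U$ and unchanged in the rest of $U$. Any point of $U$ off the tangle can then be connected to the base of $U$ in three stages:
\begin{enumerate}
\item If the point lies in a child with $s'$ strands, go to the boundary of this child. By lemma~\ref{geodesic}, this costs at most $s'$.
\item The path is now in a face of level at most $j+m-1$. Go through faces of decreasing levels, outside $N_{j+m}$, until $\partial U$ is reached. This costs at most $m$, since $N_j$ can be left at no cost from a face of level less than $j$.
\item Follow $\partial U$ to the base, in the cheaper direction. This costs at most $s$.
\end{enumerate}
As $s+s'\leq S$, each crossing $v$ in $U$ satisfies $1+\depth v\leq1+m+S\leq2\sqrt n+2$.

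The crossings present in $U$ at that time are of two kinds. Some are crossings of the initial tangle for which $U$ is the smallest selected disc. The others lie in a tight child, and a child with $s'$ strands has at most $s'^2/2$ of them. Summing over all selected discs, we count at most $n+S^2/2\leq3n/2$ crossings. The total length is therefore at most
$$
\tfrac32\,n\,(2\sqrt n+2)=3n^{3/2}+3n.
$$

At the end, the first two stages connect any point to $\partial D$ at cost at most $S+m\leq2\sqrt n+1$, because the levels outside $N_{\rho+2}$ are at most $\rho+1\leq m$.

If $T$ has no strand, we treat $D$ itself as a last selected disc, with $s=0$ and with the components of $N_{\rho+2}$ as children. The same estimates hold. The result is a tight tangle without strands, which is empty.
\end{proof}

Applied to a single closed curve, the last assertion proves theorem~\ref{main}. Simplifying one curve and then reversing the simplification of another, one also gets:

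\begin{cor}
Any two unoriented closed plane curves with at most $n$ crossings are related by at most $6n^{3/2}+6n$ homotopy moves, through curves that all have at most $n$ crossings.
\end{cor}

\section{Application 2: arbitrary tangles}\label{app2}

When there are many strands, a crossing can be close to the boundary and still far from the base. Proposition~\ref{flatten} is then only the first step of a recursion.

\subsection{Cutting and gluing}

We need a form of the fundamental cycle lemma of [Lipton Tarjan 1979].

\begin{lem}\label{split}
Let $T$ be a tangle with $N\geq2$ crossings in which each face is connected to $\partial D$ by a path of cost at most $d$. Then some simple arc of cost at most $2d+1$ divides $D$ into two discs, each containing at least $N/5$ crossings.
\end{lem}

\begin{proof}
Up to homeomorphism, $D$ is a square divided into square cells, and each cell contains either nothing, or one arc between the midpoints of two sides, or one cross ending at the four midpoints. A path from a vertex of this grid to $\partial D$ can be pushed onto the edges of the grid, cell by cell, without raising its cost. So the grid has a spanning forest, whose roots are the vertices on $\partial D$, in which the path from any vertex to its root has cost at most $d$.

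By planar duality, the interior edges of the grid that are not in the forest define a spanning tree on the set of cells. Its degrees are at most four. Give each cell its number of crossings as weight. There is a cell whose removal leaves only branches of weight at most $N/2$. The heaviest of these branches has weight at least $\lceil(N-1)/4\rceil\geq N/5$.

Consider the edge of the grid that separates this branch from the removed cell, together with the paths of the forest from its two ends to $\partial D$. If these paths have a common part, pull them slightly apart along it. We get a simple arc of cost at most $2d+1$, with the crossings of the branch on one side and all other crossings on the other side.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmtangle}]
We use induction on $n$. A tangle with at most one crossing reduces to a tight one by theorem~\ref{thmdepth}, and the reduction has no more moves than the tangle has crossings, since no flip can occur.

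Let $n\geq2$. Apply proposition~\ref{flatten}, and let $N\leq n$ be the number of remaining crossings. If $N\leq1$, we conclude as above. Otherwise, lemma~\ref{split} gives an arc of cost $k\leq4\sqrt n+3$ that cuts the tangle into two parts, with $N_1$ and $N_2$ crossings, both between $N/5$ and $4N/5$. By induction and convexity, the two parts are made tight in at most
$$
80\,(N_1^{3/2}+N_2^{3/2})\leq80\cdot\frac{1+8}{5^{3/2}}\,n^{3/2}\leq65\,n^{3/2}
$$
moves. Take one end of the arc as the base of both parts. By corollary~\ref{rebase}, they are made standard in at most $\sqrt2\,n^{3/2}$ further moves.

Now slit $D$ along the arc, from its other end to a point close to the base. In the slit disc, all ends of one part come before all ends of the other, and the two parts lie side by side. So this tangle is standard. Closing the slit, starting from its inner end, is a sequence of $k$ joins. By the second bound of proposition~\ref{join}, each of them is repaired in at most $n$ moves, and the final tangle is tight.

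Apart from the two recursive calls, the number of moves is at most
$$
3n^{3/2}+3n+\sqrt2\,n^{3/2}+(4\sqrt n+3)\,n\leq15\,n^{3/2}.
$$
The total is at most $80\,n^{3/2}$.
\end{proof}

\subsection{Two consequences}

The first consequence involves a variant, with cuts along circles, of the carving width of [Seymour Thomas 1994]. Let $w\geq2$. We say, recursively, that a tangle has \emph{width at most $w$} if it has at most $w$ ends and one of the following holds:
\begin{enumerate}
\item[-] It has at most one crossing.
\item[-] Its crossings lie in two disjoint subdiscs, each of which contains a crossing and carries a tangle of width at most $w$.
\end{enumerate}

\begin{cor}
A tangle with $n$ crossings and width at most $w$ reduces to a tight one in at most $130\,wn$ moves.
\end{cor}

\begin{proof}
We show by induction that it reduces to a tangle with fewer than $w^2$ crossings, using at most $130\,w$ moves for each crossing removed. This is clear if there is at most one crossing. Otherwise, treat both subdiscs; there remain $N<2w^2$ crossings. If $N\geq w^2$, theorem~\ref{thmtangle} makes the tangle tight in at most $80\sqrt2\,wN$ moves. Since there are at most $w/2$ strands, at most $w^2/8$ crossings survive. So at least $7N/8$ are removed, and $80\sqrt2\cdot8/7<130$.

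Once fewer than $w^2$ crossings remain, a last use of theorem~\ref{thmtangle} takes at most $80\,w$ moves for each of them.
\end{proof}

The second consequence is about words in the transpositions $s_i=(i,i+1)$. By [Tits 1969], any such word can be turned into a reduced one by deletions $s_is_i\to1$, by commutations $s_is_j\leftrightarrow s_js_i$ for $|i-j|\geq2$, and by braid moves $s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}$.

\begin{cor}
A word of length $n$ can be turned into a reduced word by deletions, commutations and at most $80\,n^{3/2}$ braid moves, whatever the size of the symmetric group. The exponent is optimal.
\end{cor}

\begin{proof}
The wiring diagram of the word is a tangle without closed curves, and it is tight exactly when the word is reduced. A face that does not touch the boundary lies between two successive occurrences of a letter $s_i$. Its other corners are the letters $s_{i\pm1}$ found between them, and all other letters found there commute with $s_i$. Hence no move $\mv10$ applies and, up to commutations, a move $\mv20$ is a deletion and a flip is a braid move. Theorem~\ref{thmtangle} gives the bound.

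For optimality, let $u=(s_1)(s_2s_1)\cdots(s_{k-1}\cdots s_1)$, and let $u'$ be obtained from $u$ by replacing each $s_i$ with $s_{k-i}$. The word $uu'$ has length $k(k-1)$ and represents the identity. Keeping any three wires yields the word $(s_1s_2)^3$, which is not trivial in $\langle s_1,s_2\mid s_1^2,s_2^2\rangle$. Only a braid move on these three wires can change this element. So at least $\binom k3$ braid moves are needed.
\end{proof}

\section*{Comments and future directions}

The restriction to the disc cannot be dropped: in an annulus, some contractible curves require a quadratic number of moves, even if crossings may be created [Chang et al.\ 2018]. In our proof, the disc is needed to define the parities $\iota_a$ and to ensure that an arc outside $U$ with both ends on $\partial U$ cuts off a region that can be absorbed.

No attempt has been made to optimize the constants, and the best coefficient of $n^{3/2}$ in theorem~\ref{main} remains to be found. A finer question concerns individual curves. Monotone and unrestricted simplifications now have the same worst case, up to a constant factor, but this does not compare them on a given curve. We do not know whether the ratio between the lengths of the shortest monotone simplification and of the shortest unrestricted one is bounded.

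\section*{References}

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\textsc{B. S. Baker}, \emph{Approximation algorithms for NP-complete problems on planar graphs}. Journal of the ACM 41, 153--180, 1994.

\textsc{H.-C. Chang}, \emph{Tightening curves and graphs on surfaces}. Ph.D. thesis, University of Illinois at Urbana-Champaign, 2018.

\textsc{H.-C. Chang} and \textsc{J. Erickson}, \emph{Untangling planar curves}. Discrete and Computational Geometry 58, 889--920, 2017.

\textsc{H.-C. Chang}, \textsc{J. Erickson}, \textsc{D. Letscher}, \textsc{A. de Mesmay}, \textsc{S. Schleimer}, \textsc{E. Sedgwick}, \textsc{D. Thurston} and \textsc{S. Tillmann}, \emph{Tightening curves on surfaces via local moves}. Proceedings of the 29th ACM-SIAM Symposium on Discrete Algorithms, 121--135, 2018.

\textsc{H.-C. Chang} and \textsc{A. de Mesmay}, \emph{Tightening curves on surfaces monotonically with applications}. ACM Transactions on Algorithms 18(4), 2022.

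\textsc{T. A. Feo} and \textsc{J. S. Provan}, \emph{Delta-wye transformations and the efficient reduction of two-terminal planar graphs}. Operations Research 41, 572--582, 1993.

\textsc{Y. Guiraud}, \emph{Termination orders for three-dimensional rewriting}. Journal of Pure and Applied Algebra 207, 341--371, 2006.

\textsc{J. Hass} and \textsc{P. Scott}, \emph{Shortening curves on surfaces}. Topology 33, 25--43, 1994.

\textsc{Y. Lafont}, \emph{Towards an algebraic theory of Boolean circuits}. Journal of Pure and Applied Algebra 184, 257--310, 2003.

\textsc{R. J. Lipton} and \textsc{R. E. Tarjan}, \emph{A separator theorem for planar graphs}. SIAM Journal on Applied Mathematics 36, 177--189, 1979.

\textsc{P. D. Seymour} and \textsc{R. Thomas}, \emph{Call routing and the ratcatcher}. Combinatorica 14, 217--241, 1994.

\textsc{E. Steinitz}, \emph{Polyeder und Raumeinteilungen}. Encyklop\"adie der mathematischen Wissenschaften III AB 12, 1--139, 1922.

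\textsc{J. Tits}, \emph{Le probl\`eme des mots dans les groupes de Coxeter}. Symposia Mathematica 1, 175--185, 1969.

\end{document}
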